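\documentclass[preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp bounds on the Gibbs entropy of parametrically kicked Hamilton systems in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a microcanonical ensemble whose Hamilton function jumps discontinuously. Papamikos and Robnik (PR) conjectured that such a kick cannot lower the adiabatic invariant at the mean energy, and hence the Gibbs entropy. For one degree of freedom Andresas, Batisti\'c and Robnik found many examples and a few exceptions, and proposed that all strictly convex $C^2$ potentials obey the conjecture. We prove that with two or more degrees of freedom it holds for every potential and every jump of the potential, masses and magnetic field. With one degree of freedom it holds for all kicks $V\to xV$ if $UU''\le\frac52U'^2$, where $U=V-\min V$, and the constant $\frac52$ is optimal. Strict convexity is not sufficient, even for polynomials. We find, for every $x$, the exact minimum of the ratio of final to initial action over all convex wells. Its infimum over $x$ is $\sqrt3/2$. For a kick between two arbitrary convex wells the minimum is $1/2$, so that at most one bit of Gibbs entropy can be lost.
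\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Robnik and Romanovski \cite{RR} showed that in a parametrically driven linear oscillator, started from a microcanonical ensemble, the action at the mean energy never falls below its initial value. Papamikos and Robnik \cite{PR} found that nonlinearity can destroy this property under slow driving. They proved that it survives in homogeneous power law potentials under a {\em parametric kick}, an instantaneous jump $V\to xV$ with $x>0$, and conjectured the same for other potentials. This is the {\em PR Conjecture}, and a system obeying it is said to have the {\em PR property}. The logarithm of the action is the Gibbs entropy, so the conjecture is a form of the second law for a small isolated system.

The closest work to ours is that of Andresas, Batisti\'c and Robnik \cite{ABR}. They showed that, to second order in $x-1$, the change of the action $I$ has the sign of $d^2I^2/dE^2$. They verified the conjecture for ten families of 1D systems, some analytically and some numerically. They also found three exceptions, which they attributed to a lack of smoothness or to a nearby stationary point of the potential. They left two problems: to prove that every strictly convex $C^2$ potential has the PR property, and to treat more degrees of freedom. Later work on driven 1D oscillators is described in \cite{AR,Rob}. We know of no solution of either problem.

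In a wider context, entropy increase and the minimal work principle are theorems for finite systems when the initial phase space density decreases with the energy \cite{Tas,AN,Cam}. The microcanonical ensemble is not of this kind, and there are low-dimensional systems from which work can be extracted in a cycle \cite{Sato,MP}. For large systems started microcanonically, Sasa and Komatsu \cite{SK} and Seifert \cite{Sei} exclude an extensive decrease of the entropy, under assumptions on the dynamics or on the scaling of the work. This does not fix the sign for a given finite system.

In this paper we solve both problems of \cite{ABR}, and determine how large the violations can be. The results are these.
\begin{enumerate}
\item With $f\ge2$ degrees of freedom the PR Conjecture is true for arbitrary initial and final potentials. No smoothness, convexity or ergodicity is needed, and the entropy gain has an explicit lower bound, Eq.~(\ref{main}).
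\item For $f=1$ it is true in every single well with $UU''\le\frac52U'^2$, where $U=V-\min V$. No larger constant will do.
\item For $f=1$ it fails for some strictly convex polynomials. The smallest action ratio in a convex well is an explicit function $r(x)$, Eqs.~(\ref{rsoft}) and (\ref{rstiff}), with $\sqrt3/2<r(x)<1$ for all $x\ne1$.
\item If a convex well is replaced by any other convex well, the action ratio is at least $1/2$, and this value is attained.
\end{enumerate}

Section \ref{gibbs} fixes the definitions. Section \ref{general} contains the general theory, first for $f\ge2$ and then for $f=1$. Section \ref{valid} deals with 1D potentials which obey the conjecture, and Section \ref{broken} with its violations and their sharp limits. We conclude in Section \ref{concl}, and Appendix A collects the bounds in a table.

\section{The PR property and the Gibbs entropy of a kicked ensemble}\label{gibbs}

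The Hamilton functions before ($j=0$) and after ($j=1$) the kick are
\begin{equation}\label{ham}
H_j=\tfrac12\big(p-\mathcal A_j(q)\big)\cdot G_j\big(p-\mathcal A_j(q)\big)+V_j(q),
\qquad q,p\in\mathbb R^f .
\end{equation}
The inverse mass matrices $G_j$ are constant and positive definite. The vector potentials $\mathcal A_j$ and the potentials $V_j$ are measurable, and the value $V_j=+\infty$ describes hard walls. Put $\nu=f/2$ and $t_+=\max(t,0)$. Integration over $p$ gives the phase space volume below the energy $E$,
\begin{equation}\label{Omega}
\Omega_j(E)=\frac{(2\pi)^\nu}{\Gamma(\nu+1)\sqrt{\det G_j}}\int(E-V_j)_+^\nu\,d^fq .
\end{equation}
The Gibbs entropy is $k_B\ln\Omega_j$.

The initial ensemble is microcanonical with energy $E_0$. Throughout the paper
\begin{equation}
u=E_0-V_0,\qquad D=\{q:u(q)>0\},
\end{equation}
so that $u$ is the initial kinetic energy in the accessible region $D$. In this ensemble $q$ has a density proportional to $u^{\nu-1}$ on $D$ \cite{PHT}. At given $q$, the vector $y=G_0^{1/2}(p-\mathcal A_0)$ is uniformly distributed on the sphere $|y|^2=2u$. The mean kinetic energy is therefore
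\begin{equation}\label{k}
k=\av u=\frac{\int_Du^\nu\,d^fq}{\int_Du^{\nu-1}\,d^fq}.
\end{equation}
We assume that both integrals are finite and positive, and that the kinetic and potential parts of $H_1$ have finite averages.

The kick leaves $q$ and $p$ unchanged, so the mean final energy is $\bar E=\av{H_1}$. The quantity of interest is
\begin{equation}\label{R}
R=\frac{\Omega_1(\bar E)}{\Omega_0(E_0)} .
\end{equation}
The Gibbs entropy at the mean energy changes by $k_B\ln R$, and the PR property means $R\ge1$. For $f=1$ we have $\Omega=2\pi I$, and $R$ is the action ratio $I_1/I_0$ of \cite{ABR}.

\section{General theory of parametric kicks}\label{general}

\subsection{Two or more degrees of freedom}\label{many}

Let $f\ge2$. We may assume $\Omega_1(\bar E)<\infty$. Denote the arithmetic and geometric means of the eigenvalues of $G_0^{-1}G_1$ by
\begin{equation}
\tau=\tfrac1f\,{\rm tr}(G_0^{-1}G_1),\qquad\gamma=\det(G_0^{-1}G_1)^{1/f}\le\tau .
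\end{equation}
At given $q$ the average of $y_i$ is zero, and that of $y_iy_l$ is $2u\delta_{il}/f$. Hence
\begin{equation}\label{meanE}
\bar E=\tau k+\tfrac12\av{(\mathcal A_1-\mathcal A_0)\cdot G_1(\mathcal A_1-\mathcal A_0)}+\av{V_1}.
\end{equation}
The function $w=(\bar E-V_1)/\tau$ thus satisfies $\av w\ge k$, which by (\ref{k}) implies
\begin{equation}\label{balance}
\int_Du^\nu\le\int_Du^{\nu-1}w\le\int_Du^{\nu-1}w_+ .
\end{equation}
Put $Z_0=\int u_+^\nu$ and $Z_1=\int w_+^\nu$. By (\ref{Omega}), $R=(\tau/\gamma)^\nu Z_1/Z_0$. The functions $P_0=u_+^\nu/Z_0$ and $P_1=w_+^\nu/Z_1$ are the probability densities of $q$ in the uniformly filled regions $H_0\le E_0$ and $H_1\le\bar E$. In terms of them (\ref{balance}) reads
\begin{equation}
Z_0\le Z_0^{1-1/\nu}Z_1^{1/\nu}\int_DP_0^{1-1/\nu}P_1^{1/\nu}.
\end{equation}
Since $\nu\ge1$, the last integral is at most $1$ by H\"older's inequality. We conclude that
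\begin{equation}\label{main}
\ln R\ \ge\ \frac f2\ln\frac\tau\gamma-\frac f2\ln\int_DP_0^{1-2/f}P_1^{2/f}\,d^fq\ \ge\ 0 .
\end{equation}
{\bf The PR Conjecture holds for every kick between Hamilton functions (\ref{ham}) with $f\ge2$.}

For $f\ge3$ the second term in (\ref{main}) is the R\'enyi divergence of $P_0$ from $P_1$, of order $1-2/f$. In that case $R=1$ requires $G_1=\tau G_0$ and, almost everywhere, $w_+=u_+$ and $\mathcal A_1=\mathcal A_0$ on $D$. The entropy therefore increases strictly unless the two phase space regions coincide.

The final energy $E_{\rm ad}$ of an adiabatic process in an ergodic system is defined by $\Omega_1(E_{\rm ad})=\Omega_0(E_0)$. So (\ref{main}) gives $\bar E\ge E_{\rm ad}$. Also, $\Omega_1$ is convex in $E$, and Jensen's inequality gives $\av{\Omega_1(H_1)}\ge\Omega_0(E_0)$. Both statements hold on each energy surface separately, and hence for any distribution of initial energies. For kicks, the monotonicity of the initial density assumed in the minimal work principle of \cite{AN} is thus unnecessary.

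The entropy at the mean energy cannot be replaced by the mean entropy, which decreases in an example of Seifert with $f=2$ \cite{Sei}. The use of H\"older's inequality above is familiar from the theory of R\'enyi entropies \cite{LYZ}, and (\ref{main}) is a microcanonical analogue of the canonical relation between dissipation and relative entropy \cite{KPV}.

\subsection{One degree of freedom}\label{one}

From now on $f=1$ and $H_j=p^2/2+V_j(q)$. For a parametric kick, $V_0=V$ and $V_1=xV$, we have $\bar E=k+x(E_0-k)$, and therefore
\begin{equation}\label{R1}
R=\frac{\int v_+^{1/2}\,dq}{\int_Du^{1/2}\,dq},\qquad v=\bar E-V_1=xu+(1-x)k .
\end{equation}
The first equality also holds for a general $V_1$, and so does the relation $\av v=k$, that is,
\begin{equation}\label{balance1}
\int_Dv\,u^{-1/2}\,dq=\int_Du^{1/2}\,dq .
\end{equation}

Now $\nu=1/2$, and H\"older's inequality changes direction. Suppose that the particle reaches all of a box, or of a circle, and let $x<1$. Then $v>0$ there, and the Cauchy--Schwarz inequality with (\ref{balance1}) gives
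\begin{equation}\label{reverse}
\Big(\int v^{1/2}\Big)^2\le\int vu^{-1/2}\int u^{1/2}=\Big(\int u^{1/2}\Big)^2 .
\end{equation}
So $R<1$ unless $V$ is constant. This explains the oscillator in a box of \cite{ABR}. It applies equally to the rotating pendulum, which is analytic, so smoothness is not the issue.

For a single well, let
\begin{equation}\label{action}
I(E)=\frac{\sqrt2}\pi\int(E-V)_+^{1/2}\,dq,\qquad J(E)=I(E)^2 ,
\end{equation}
and suppose that the period $2\pi I'$ is finite and continuous on the open interval of bound energies. By (\ref{k}), $k=I/(2I')=J/J'$ at $E_0$. By (\ref{action}), $I_1^2=xJ(e)$, where $e=\bar E/x=E_0+k(1/x-1)$. As in \cite{ABR}, we exclude kicks for which $e$ reaches the escape energy. Since $J(E_0)+J'(E_0)(e-E_0)=J(E_0)/x$, we obtain the identity
\begin{equation}\label{tangent}
I_1^2-I_0^2=x\big[J(e)-J(E_0)-J'(E_0)(e-E_0)\big].
\end{equation}
The bracket is the height of the graph of $J$ above its tangent, and it is nonnegative if $J$ is convex.

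Conversely, if $J$ is not convex, it exceeds one of its chords somewhere. Take for $E_0$ the largest energy at which the excess is maximal. The tangent at $E_0$ is parallel to the chord, so the bracket is negative for $e$ slightly above $E_0$.

{\bf The PR property holds at all energies and for all kick strengths if and only if $I^2(E)$ is convex.} The second order condition of \cite{ABR} is thus exact.

\section{1D potentials obeying the PR Conjecture}\label{valid}

\subsection{Wells with $UU''\le\frac52U'^2$}

We now give a test which, like the tests for monotonicity of the period \cite{Chi}, uses only derivatives of the potential. Let $U=V-\min V$ be $C^1$ and piecewise $C^2$, with $U'\ne0$ in the well except at the minimum. We measure $E$ from the minimum and assume
\begin{equation}\label{fivehalves}
UU''\le\tfrac52\,U'^2 .
\end{equation}
Let $X_\pm(s)$ be the distances from the minimum to the two points where $U=s$. Then $X_\pm'=1/|U'|$, and
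\begin{equation}
\frac d{ds}\big(s^{5/2}X_\pm'\big)=s^{3/2}X_\pm'\Big(\frac52-\frac{UU''}{U'^2}\Big)\ge0 .
\end{equation}
Hence $m(s)=s^{5/2}(X_+'+X_-')$ is positive and nondecreasing. It tends to zero with $s$, because $X_\pm'$ are integrable. We insert $m(s)=\int_0^sdm(a)$ into
\[
I(E)=\frac{\sqrt2}\pi\int_0^E(E-s)^{1/2}s^{-5/2}m(s)\,ds
\]
and use $\int_a^E(E-s)^{1/2}s^{-5/2}ds=\frac2{3E}(E/a-1)^{3/2}$. This gives
\begin{equation}\label{JY}
J(E)=\frac8{9\pi^2}\,E\,Y(1/E)^2,\qquad Y(t)=\int\Big(\frac1a-t\Big)_+^{3/2}dm(a).
\end{equation}

The function $Y$ is $C^1$, positive, convex and strictly decreasing, so $Y^2$ is strictly convex. The passage from a function $h(t)$ to $Eh(1/E)$ preserves strict convexity. Indeed, if $E=\lambda E'+(1-\lambda)E''$, then $1/E$ is the mean of $1/E'$ and $1/E''$ with the weights $\lambda E'/E$ and $(1-\lambda)E''/E$. Thus $J$ is strictly convex, and (\ref{tangent}) applies.

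{\bf Under condition (\ref{fivehalves}), $R>1$ at every energy and for every $x\ne1$ short of escape.}

\subsection{Examples}

If $U$ is proportional to $g^2$, then $UU''/U'^2=\frac12(1+gg''/g'^2)$, and (\ref{fivehalves}) becomes $gg''/g'^2\le4$. After a rescaling of $q$ we find the following bounds.
\begin{center}
\begin{tabular}{lcc}
\hline
Potential & $g$ & \quad Upper bound on $gg''/g'^2$\\
\hline
Pendulum (libration) & $\sin(q/2)$ & $0$\\
P\"oschl--Teller I & $\tan q$ & $2$\\
P\"oschl--Teller II & $\tanh q$ & $0$\\
Cosh & $\sinh(q/2)$ & $1$\\
Morse & $e^{-q}-1/2$ & $1$\\
Kepler with angular momentum\quad & $q^{-1}-1$ & $2$\\
Lennard-Jones & $q^{-6}-1$ & $7/6$\\
\hline
\end{tabular}
\end{center}
Power laws, and the quadratic-linear and quadratic-quartic wells studied numerically in \cite{ABR}, consist of pieces $U=c|q-q_1|^n-c'$ with $n\ge1$ and $c'\ge0$. On these $UU''/U'^2\le1-1/n$. The Kepler problem without angular momentum has no minimum, but there $J\propto1/|E|$ is convex. This covers all the positive examples of \cite{ABR} with quadratic kinetic energy.

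The test also covers every sum $U=\sum c_n|q|^n$ with $c_n\ge0$ and $2\le n\le17$. Let a bar denote the mean over $n$ with the weights $c_n|q|^n/U$. From $(n-2)(17-n)\ge0$ we get
\begin{equation}
\frac{UU''}{U'^2}=\frac{\overline{n^2}-\bar n}{\bar n^2}\le\frac{18\bar n-34}{\bar n^2}\le\frac{81}{34}<\frac52 .
\end{equation}

\section{Sharp limits on breaking the PR Conjecture}\label{broken}

We first show that the constant in (\ref{fivehalves}) is optimal. We then find the largest violations in convex wells, and show that polynomials come arbitrarily close to them. Finally we drop convexity.

\subsection{Analytic wells beyond the constant $5/2$}

Let $0<\delta<1/2$ and $U=g^2$, where $g'=(1+g^2)^{2+\delta}$ and $g(0)=0$. This well is even and analytic, has $U''>0$, and tends to infinity at the ends of a finite interval. It satisfies
\begin{equation}
\frac{UU''}{U'^2}=\frac12+(2+\delta)\frac U{1+U}<\frac52+\delta .
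\end{equation}
Substituting $g^2=Es$ in (\ref{action}) gives $I=(E/\sqrt2)\,{}_2F_1(2+\delta,\frac12;2;-E)$. With $z=E/(1+E)$, Pfaff's transformation yields $J=\frac12(1+E)z^2\Phi(z)^2$, where
\begin{equation}
\Phi(z)={}_2F_1(-\delta,\tfrac12;2;z)=\frac2\pi\int_0^1s^{-1/2}(1-s)^{1/2}(1-zs)^\delta\,ds .
\end{equation}
As $z\to1$, $\Phi$ has a positive limit and $\Phi'$ a finite one. However, $\Phi''\to-\infty$, because $\delta(\delta-1)<0$ and $(1-s)^{\delta-3/2}$ is not integrable. Therefore
\begin{equation}
J''(E)=\frac1{2(1+E)^3}\,\frac{d^2}{dz^2}\big(z^2\Phi^2\big)<0
\end{equation}
for all large $E$. At such energies (\ref{tangent}) gives $R<1$ for every sufficiently weak kick. {\bf The constant $5/2$ cannot be increased.}

\subsection{Convex wells under a softening kick}\label{soft}

By a convex well we mean a convex potential, finite on some interval and tending to infinity as $|q|\to\infty$. Hard walls are allowed. Our method is to compare $u$ with a linear function by counting changes of sign. It goes back to the inequalities of Favard and Berwald \cite{Fav,Ber}; see also \cite{KS}.

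Here $D$ is a bounded interval and $u$ is concave. Let $M=\sup u$, and let $\mu$ be the image under $u$ of the length measure on $D$. The length of $\{u>t\}$ is a concave function of $t<M$. Hence $\mu$ consists of a {\em nondecreasing} density $\rho$ on $(0,M)$ and possibly an atom at $M$. It is thus a positive superposition of that atom and of uniform measures on intervals $(s,M)$. For $\mu$-integrable $h$ it follows that
\begin{equation}\label{principle}
h(M)\ge0\ \text{ and }\int_s^Mh\,dt\ge0\ \text{ for all }s\in[0,M]
\quad\Longrightarrow\quad\int h\,d\mu\ge0 .
\end{equation}
Restricting the numerator of (\ref{R1}) to $D$, we have
\begin{equation}\label{Rmu}
R\ge\frac{\int\varphi(t)\,t^{-1/2}d\mu}{\int t^{1/2}d\mu},\qquad
\varphi(t)=\sqrt{t\,\big(xt+(1-x)k\big)_+}\,,
\end{equation}
with equality if $D$ ends at hard walls.

Let $0<x<1$. We have $\int_s^M(t-M/3)t^{-1/2}dt=\frac23s^{1/2}(M-s)\ge0$, so (\ref{principle}) gives $M\le3k$. Let $\sigma$ be the measure with constant density $c$ on $(0,3k)$, where $c$ is fixed by $\int t^{-1/2}d\sigma=\int t^{-1/2}d\mu$. The ratio (\ref{k}) equals $k$ for $\sigma$ as well. Therefore
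\begin{equation}\label{affine}
\int\Lambda(t)\,t^{-1/2}\,d(\mu-\sigma)=0\quad\text{for every affine function }\Lambda .
\end{equation}

Choose $t_1\in[0,M]$ with $\rho\le c$ on $(0,t_1)$ and $\rho\ge c$ on $(t_1,M)$. Then $\mu-\sigma$ is nonnegative on $[t_1,M]$ and nonpositive elsewhere. The function $\varphi$ is concave, being the geometric mean of two nonnegative affine functions. Let $\Lambda$ agree with it at $t_1$ and $M$, or be its tangent if $t_1=M$. Then $\varphi-\Lambda$ is also nonnegative on $[t_1,M]$ and nonpositive elsewhere. With (\ref{affine}) we get
\[
\int\varphi\,t^{-1/2}d(\mu-\sigma)=\int(\varphi-\Lambda)\,t^{-1/2}d(\mu-\sigma)\ge0 .
\]
We may thus replace $\mu$ by $\sigma$ in (\ref{Rmu}). In units with $3k=1$ this gives $R\ge r(x)$, where
\begin{equation}\label{rsoft}
r(x)=\frac32\int_0^1\sqrt{xt+\frac{1-x}3}\,dt=\frac{(1+2x)^{3/2}-(1-x)^{3/2}}{3\sqrt3\,x},\qquad0<x\le1 .
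\end{equation}

Equality holds for a uniform field in a box, $V=-q$ on $[0,1]$, at $E_0=0$. The integral in (\ref{rsoft}) is strictly concave in $x$ and has zero derivative at $x=1$. So $r$ increases from $r(0^+)=\sqrt3/2$ to $r(1)=1$. The limit $x\to0$ of the bound is Berwald's inequality with the exponents $\pm1/2$ (see \cite{LP}).

\subsection{Convex wells under a stiffening kick}\label{stiff}

Let $x>1$, and choose units with $M=1$. Put $\theta=1-1/x$ and $d=\theta k\in(0,1)$. Now $\varphi=\sqrt{xt(t-d)_+}$ is not concave, and a different comparison is needed. Define $\alpha\in(0,1)$ by
\begin{equation}\label{alpha}
d=\frac{2\alpha^2}{1+\alpha},\qquad\text{so that}\quad1-d=\frac{(1-\alpha)(1+2\alpha)}{1+\alpha},\quad\alpha^2<d ,
\end{equation}
and set
\begin{equation}
\Lambda(t)=\sqrt{x(1-d)}\;\frac{t-\alpha^2}{1-\alpha^2},\qquad h=(\varphi-\Lambda)\,t^{-1/2}.
\end{equation}
Clearly $h(1)=0$. Since $\int_{\alpha^2}^1(t-\alpha^2)t^{-1/2}dt=\frac23(1-\alpha)^2(1+2\alpha)$, the integrals of $\varphi t^{-1/2}$ and $\Lambda t^{-1/2}$ over $(\alpha^2,1)$ both equal $\frac23\sqrt x(1-d)^{3/2}$. Thus
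\begin{equation}\label{hzero}
\int_{\alpha^2}^1h\,dt=0 .
\end{equation}

The function $h$ is positive on $(0,\alpha^2)$ and negative on $(\alpha^2,d]$. On $[d,1]$ the difference $\varphi-\Lambda$ is concave and ends at zero. So there is $t_2\in(d,1]$ with $h\le0$ on $[\alpha^2,t_2]$ and $h\ge0$ on $[t_2,1]$. These signs and (\ref{hzero}) imply $\int_s^1h\,dt\ge0$ for every $s$, and (\ref{principle}) gives $\int h\,d\mu\ge0$. By (\ref{Rmu}) and (\ref{k}), $R\ge\Lambda(k)/k$. Using $\alpha^2/k=\theta(1+\alpha)/2<1$, we obtain
\begin{equation}\label{B}
R^2\ge B_x(\alpha)=\frac{(1+2\alpha)\,[1+\alpha+x(1-\alpha)]^2}{4x\,(1-\alpha)(1+\alpha)^3}.
\end{equation}

It remains to minimize over $\alpha$. The logarithmic derivative
\[
\frac{\partial\ln B_x}{\partial\alpha}=\frac{6\alpha^2}{(1+2\alpha)(1-\alpha^2)}-\frac{2\theta}{2-\theta(1+\alpha)}
\]
has the sign of $6\alpha^2-\theta(1+\alpha)(1+\alpha+\alpha^2)$. The minimum is therefore at the root of
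\begin{equation}\label{root}
1-\frac1x=\frac{6\alpha^2}{(1+\alpha)(1+\alpha+\alpha^2)} .
\end{equation}
This root is unique, because the right side equals $6/(\alpha^{-2}+2\alpha^{-1}+2+\alpha)$ and increases from $0$ to $1$ on $(0,1)$. Substituting in (\ref{B}) gives $R\ge r(x)$, where
\begin{equation}\label{rstiff}
r(x)=\Big[1+\frac{\alpha^3(4+6\alpha-\alpha^3)}{(1+2\alpha)^3}\Big]^{-1/2},\qquad x>1,
\end{equation}
with $\alpha$ given by (\ref{root}).

For this $\alpha$ take $V=-q$ in the box $[\alpha^2,1]$, at $E_0=0$. Then $k=(1+\alpha+\alpha^2)/3$, so (\ref{root}) implies (\ref{alpha}), and (\ref{hzero}) shows that $R=r(x)$.

By (\ref{rstiff}), $r(x)<1$, and $r(x)\to\sqrt3/2$ as $x\to\infty$. The squared bracket in (\ref{B}) is at least $4x(1-\alpha^2)$, whence $B_x(\alpha)\ge(1+2\alpha)/(1+\alpha)^2>3/4$. Together with the previous subsection this proves the following.

{\bf For each $x>0$ the minimum of $R$ over all convex wells and all energies is $r(x)$. Every parametric kick of a convex well has $R>\sqrt3/2$, and this constant is optimal.}

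\subsection{Kicks between two arbitrary convex wells}\label{bit}

Now let $V_0$ and $V_1$ be unrelated convex wells. We rescale $q$ so that $D$ is $(0,1)$, apart from its end points. Since $\av{V_1}$ is finite, $v=\bar E-V_1$ is finite on $(0,1)$. We shall prove that for all concave $u>0$ and all concave $v$ on $(0,1)$
\begin{equation}\label{four}
\int_0^1u^{1/2}dq\int_0^1v\,u^{-1/2}dq\le4N(v),\qquad N(v)=\Big(\int_0^1v_+^{1/2}dq\Big)^2 .
\end{equation}
By (\ref{R1}) and (\ref{balance1}) this implies $R\ge1/2$. We may assume that the left side is positive. The proof has three steps.

{\em Reduction to monotone functions.} Replace $u$ by its nondecreasing rearrangement and $v$ by its nonincreasing one. Both remain concave, because the length of a superlevel set is concave in the level. The quantities $\int u^{1/2}$ and $N(v)$ are unchanged. The integral $\int vu^{-1/2}$ does not decrease, by the Hardy--Littlewood rearrangement inequality \cite{HLP}. (If $v$ is unbounded below, apply it to $\max(v,-n)$ and let $n\to\infty$.)

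{\em Replacement of $u$ by $q$.} Multiplying $u$ by a constant does not affect (\ref{four}), so let $\int u^{1/2}=\int q^{1/2}=2/3$. We claim that
\begin{equation}\label{step2}
\int_0^1v\,u^{-1/2}dq\le\int_0^1v\,q^{-1/2}dq .
\end{equation}
By concavity and positivity $u(q)/q$ is nonincreasing. Hence there is $q_1\in(0,1)$ with $u\ge q$ to the left of $q_1$ and $u\le q$ to the right.

Suppose first that $v(q_1)\ge0$. The function $\psi=v/\sqrt{qu}$ is then at least $\psi(q_1)$ to the left of $q_1$, and at most $\psi(q_1)$ to the right. Consequently
\[
\int_0^1v\,(u^{-1/2}-q^{-1/2})\,dq=\int_0^1\big(\psi-\psi(q_1)\big)(q^{1/2}-u^{1/2})\,dq\le0 .
\]
Suppose instead that $v(q_1)<0$. Then $v$ changes sign at some $a\in(0,q_1)$, and $\lambda=u(a)/a\ge1$. To the left of $a$ we have $v\ge0$ and $u\ge\lambda q$. To the right both inequalities are reversed. So $vu^{-1/2}\le\lambda^{-1/2}vq^{-1/2}$ everywhere. The left side of (\ref{step2}) is positive and $\lambda\ge1$, so (\ref{step2}) follows again.

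{\em Decomposition of $v$.} It remains to show that
\begin{equation}\label{step3}
L(v)=\int_0^1v\,q^{-1/2}dq\le6N(v)
\end{equation}
for concave nonincreasing $v$ which are positive somewhere. Such a $v$ is a decreasing limit of minima of finitely many supporting lines, so we may take it to be piecewise linear. Let $(0,a)$ be the interval on which $v>0$. If $a<1$, replace $v$ on $(a,1)$ by the continuation of its last linear piece before $a$. This keeps $N$ and does not lower $L$. Now $v$ is a combination, with nonnegative coefficients, of the functions
\[
v_b=\min(a-q,\,a-b),\qquad0\le b<a,
\]
and, when $a=1$, of the constant $1$. All of these are positive exactly on $(0,a)$. On their combinations $N$ is homogeneous of degree one and superadditive, by Minkowski's inequality for the exponent $1/2$ \cite{HLP}. As $L$ is linear, it suffices to check (\ref{step3}) for each of them.

For the constant, (\ref{step3}) reads $2\le6$. For $v_b$ we find $L=2a-\frac23-\frac43b^{3/2}$ and $N=\frac19(a-b)(2a+b)^2$, so that
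\begin{equation}
\tfrac32(6N-L)=(a+1)(2a-1)^2+2b^{3/2}-3ab^2-b^3 .
\end{equation}
The derivative of the right side in $b$ is $3b^{1/2}(1-2ab^{1/2}-b^{3/2})$, which can change sign only from plus to minus. The minimum over $[0,a]$ is thus at an end point. The end values are $(a+1)(2a-1)^2$ and $(1-\sqrt a)^2(1+2\sqrt a)$, both nonnegative. This proves (\ref{step3}), and with it (\ref{four}).

For equality take $V_0=-q$ and $V_1=2q$ in the box $[0,1]$, at $E_0=0$. Then $k=\av q=1/3$, $\bar E=1$ and $v=1-2q$. The two integrals in (\ref{R1}) are $1/3$ and $2/3$.

{\bf For kicks between convex wells the minimum of $R$ is $1/2$. The Gibbs entropy at the mean energy drops by at most $k_B\ln2$.}

\subsection{Strictly convex polynomial potentials}\label{poly}

The hard walls in the extremal examples are inessential. For the box $[b,1]$, with $b=0$ or $b=\alpha^2$, put
\begin{equation}
Q_n=\xi^{2n}+\frac{\xi^2}n,\qquad\xi=\frac{2q-1-b}{1-b}.
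\end{equation}
Take $V_0=-q+Q_n$ on the whole line, $E_0=0$, and either $V_1=xV_0$ or $V_1=2q+Q_n$. These polynomials have everywhere positive second derivatives.

As $n\to\infty$, $u_n=q-Q_n$ tends to $q$ inside the box and to $-\infty$ outside it. The accessible intervals $D_n$ stay in a bounded set, and $\max u_n\ge1/2$. A positive concave function lies above the triangle with the same base and apex, so
\[
\int_{D_n}u_n^{-3/4}dq\le4\,|D_n|\,(\max u_n)^{-3/4}.
\]
The weights $u_n^{-1/2}$, extended by zero outside $D_n$, are therefore bounded in $L^{3/2}$, and they converge in $L^1$ by Vitali's theorem. On $D_n$ we have $0\le Q_n\le q$, so $V_1$ is uniformly bounded there. It follows that $k$ and $\bar E$ converge to their values in the box. The integrands in (\ref{R1}) are uniformly bounded and vanish outside a fixed bounded set, so $R$ converges too.

{\bf For every $x\ne1$ there are strictly convex polynomials with $R$ arbitrarily close to $r(x)<1$.} This disproves the proposal of \cite{ABR}. The bound $1/2$ is likewise optimal among such polynomials.

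A simple even counterexample is $V=q^2+q^{2n}$ at $E_0=1$, with fixed $x<1$ and $n$ large enough. By the same argument its $R$ tends to that of the oscillator in a box, which is below $1$ by (\ref{reverse}).

\subsection{Nonconvex wells}

For a parametric kick of any potential, (\ref{R1}) gives $R\ge\av{\sqrt{uv_+}}/k$. If $x<1$, then $v\ge xu$. If $x>1$, then $v_+\le xu$ on $D$, so $\sqrt{uv_+}\ge v/\sqrt x$. Since $\av u=\av v=k$,
\begin{equation}\label{any}
R\ge\min\big(x^{1/2},x^{-1/2}\big).
\end{equation}

This is also optimal. Fix $t_0,\eta\in(0,1)$, and take a box with a single step in its floor. Choose the levels and lengths so that $u=t_0+(1-t_0)/\eta$ with probability $\eta$, and $u=t_0$ otherwise. Then $k=1$, and as $\eta\to0$
\[
R\to\sqrt{t_0(xt_0+1-x)_+}+\sqrt x\,(1-t_0).
\]
We reach the right side of (\ref{any}) by letting $t_0\to0$ if $x<1$, and by taking $t_0=1-1/x$ if $x>1$. Without convexity, strong kicks can thus remove an arbitrarily large entropy.

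\section{Discussion and conclusions}\label{concl}

For Hamilton functions of the form (\ref{ham}), the PR Conjecture can fail only with one degree of freedom. The reason is that the volume of momentum space below the kinetic energy $u$ is proportional to $u^{f/2}$, which is convex precisely when $f\ge2$. In particular, two or more noninteracting 1D oscillators, in the microcanonical ensemble of their total energy, always have the PR property, even if each of them alone does not. For kicks, this answers the question about collections of oscillators raised in \cite{ABR}.

With one degree of freedom the sign of the entropy change is governed by the convexity of $I^2(E)$. Condition (\ref{fivehalves}) guarantees this convexity and is optimal among conditions of its form, although we do not claim that it is necessary. Convexity of the potential does not fix the sign, but it limits the loss. The loss is less than $\frac12k_B\ln\frac43$ under a parametric kick, and at most $k_B\ln2$ under any kick to another convex well. In each case the worst system is a particle in a box with a uniform field.

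All these results concern a single instantaneous kick. They cannot simply be iterated, because after the first kick the ensemble is in general no longer a mixture of microcanonical ones. Sharp bounds for driving of finite duration remain to be found.

\section*{Appendix A: Overview of the bounds}

The table gives the infimum of $R$ in each class. In the rows with $V\to xV$ the strength $x$ is fixed, except in the first of them, where the value $1$ is attained only at $x=1$.

\begin{center}
\begin{tabular}{llll}
\hline
$f$ & Initial potential & Kick & Infimum of $R$\\
\hline
$\ge2$\quad & arbitrary & arbitrary within (\ref{ham}) & $1$\\
$1$ & $UU''\le\frac52U'^2$\quad & $V\to xV$ & $1$\\
$1$ & convex & $V\to xV$ & $r(x)>\sqrt3/2$\\
$1$ & convex & to any convex well\quad & $1/2$\\
$1$ & arbitrary & $V\to xV$ & $\min(x^{1/2},x^{-1/2})$\\
\hline
\end{tabular}
\end{center}

\end{document}
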